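\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,amsbsy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimB}{\operatorname{dim_B}}

\begin{document}

\title[The discrepancy of $\boldsymbol{\beta}$-adic Halton sequences]
{A short proof of the discrepancy bound for $\boldsymbol{\beta}$-adic Halton sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2016 Thuswaldner bounded the discrepancy of Halton sequences whose bases are
$m$-bonacci numbers by a negative power of the number of points. The exponent
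involves the dimensions of the boundaries of the associated Rauzy fractals. We give
a short proof of this theorem. We count the points in a box only from above, and we
do so by comparing volumes: each point is assigned a cell of a lattice that comes from
a best Diophantine approximation. The two facts on Rauzy fractals that we need are
proved directly, and the only deep result used is W.~M.~Schmidt's theorem on
simultaneous approximation. A change of norm in the same argument sharpens the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Reflecting the $q$-ary digits of $n=0,1,2,\ldots$ at the radix point produces the
{\em van der Corput sequence} in base $q$. By the Chinese remainder theorem, $s$ such
sequences with pairwise coprime bases combine to a very evenly distributed sequence
in $[0,1)^s$, the {\em Halton sequence}~\cite{Halton}. This paper deals with the
analogous construction for the Fibonacci number system and its relatives of higher
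order.

For $m\ge2$ the {\em $m$-bonacci sequence} is given by $F_k=2^k$ for $0\le k<m$ and
$F_k=F_{k-1}+\cdots+F_{k-m}$ for $k\ge m$. Its characteristic polynomial
$X^m-X^{m-1}-\cdots-1$ is the minimal polynomial of a Pisot unit $\varphi_m$, the
{\em $m$-bonacci number} (see~\cite{Brauer}). Call a string of zeros and ones
{\em admissible} if it has finitely many ones and no $m$ consecutive ones. Every
integer $n\ge0$ has exactly one expansion
\begin{equation}\label{eq:expansion}
n=\sum_{j\ge0}\eps_j(n)F_j
\end{equation}
with an admissible digit string $\eps_0(n)\eps_1(n)\ldots$ (see {\it e.g.}~\cite{PT}).
For $\beta=\varphi_m$, and for a vector
$\boldsymbol{\beta}=(\beta_1,\ldots,\beta_s)$ of such numbers, the
{\em $\beta$-adic van der Corput sequence} and the
{\em $\boldsymbol{\beta}$-adic Halton sequence} are
\[
V_\beta(n)=\sum_{j\ge0}\eps_j(n)\beta^{-j-1}
\qquad\hbox{and}\qquad
H_{\boldsymbol{\beta}}(n)=(V_{\beta_1}(n),\ldots,V_{\beta_s}(n)).
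\]
We write $\lambda$ for the Lebesgue measure in any dimension. The {\em (star)
discrepancy} of a sequence $(y_n)_{n\ge0}$ in $[0,1)^s$ is
\[
D_N((y_n)_{n\ge0})=\sup_J\Big|\frac1N\#\{0\le n<N\,:\,y_n\in J\}-\lambda(J)\Big|,
\]
where $J$ runs through the boxes $[0,\omega_1)\times\cdots\times[0,\omega_s)\subset[0,1)^s$.

The one-dimensional case was studied by Barat and Grabner~\cite{BG} and by
Ninomiya~\cite{Ninomiya}, who obtained the bound $O(\log N/N)$. In higher dimensions
Hofer, Iac\`o, and Tichy~\cite{HIT} proved equidistribution, without a rate, under an
independence condition on the bases. Drmota~\cite{Drmota} obtained the bound
$O(N^{\eps-1})$ when one base is $\varphi_2$ and the others are integers, and he
suggested that recurrences of higher order should be treated by means of Rauzy
fractals. Thuswaldner~\cite[Theorem~5.1]{Thuswaldner} carried this out and proved
that the discrepancy of $H_{\boldsymbol{\beta}}$ decays like a power of $N$. We know
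of no other proof of his theorem.

Our aim is to give a simpler one (see Theorem~\ref{thm:main} for the statement).
From~\cite{Thuswaldner} we keep the passage to a torus rotation, which originates
with Rauzy~\cite{Rauzy}, the splitting of an interval into logarithmically many
pieces defined by digits, and the appeal to Schmidt~\cite{Schmidt}. We make three
changes.

First, we bound the number of points in a box only from above and get the lower bound
from the complement. So we need only the easy direction of the correspondence between
digits and subtiles of the Rauzy fractal. The disjointness of the subtiles is never
used, and the orbit need not be moved off their boundaries. Second, we read digit
strings in the blocks $0,10,\ldots,1^{m-1}0$. These can be concatenated freely, so
the prefix-suffix graph and the different types of subtiles disappear. Third, we count
the visits of the rotation to an arbitrary set by one comparison of volumes. This
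replaces the dyadic decomposition of products of subtiles and the Fourier analytic
discrepancy bound for rotations.

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean norm and $[X]_\delta$ for the set of points at
distance at most $\delta$ from a set $X$. For bounded $X\subset\R^k$ the (upper)
{\em box counting dimension} $\dimB X$ is the infimum of all $d$ such that $X$ can be
covered by $O(\delta^{-d})$ balls of radius $\delta$ for $0<\delta\le1$. It is also
the infimum of all $d$ with $\lambda([X]_\delta)\ll\delta^{k-d}$
(see~\cite[Section~3.1]{Falconer}).

In this section and the next one $m\ge2$ is fixed and $\beta=\varphi_m$, so that
$\beta^{-1}+\cdots+\beta^{-m}=1$. Define $B\in\mathrm{GL}_m(\Z)$ on the standard basis
by $Be_i=e_1+e_{i+1}$ for $i<m$ and $Be_m=e_1$. This is a companion matrix of
$X^m-X^{m-1}-\cdots-1$. Hence the integer vectors $b_j=B^je_1$, $j\in\Z$, satisfy
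\begin{equation}\label{eq:rules}
b_{j-1}+\cdots+b_{j-m}=b_j\qquad\hbox{and}\qquad 2b_j=b_{j+1}+b_{j-m}.
\end{equation}
If $\ell(z)$ denotes the sum of the coordinates of $z$, then $\ell(b_j)=F_j$ for
$j\ge0$. Put
\[
z_n=\sum_{j\ge0}\eps_j(n)b_j,\qquad Z=\{z_n\,:\,n\ge0\}.
\]
Thus $Z$ is the set of all sums of $b_0,b_1,\ldots$ with admissible coefficients,
and $\ell(z_n)=n$.

For the eigenvalue $\beta$ the matrix $B$ has the right eigenvector
$u=(\beta^{-1},\ldots,\beta^{-m})$ and a positive left eigenvector $v$, which we scale
so that $v\cdot b_j=\beta^j$. Let $\theta=(\beta^{-2},\ldots,\beta^{-m})$ and define
$\pi:\R^m\to\R^{m-1}$ by $\pi z=\ell(z)\theta-\hat z$, where $\hat z$ is $z$ with its
first coordinate deleted. The kernel of $\pi$ is $\R u$. Therefore $\pi B=A\pi$ for a
matrix $A$ whose eigenvalues are the conjugates of $\beta$ other than $\beta$. In
particular, $|\det A|=\beta^{-1}$ and $A^k\to0$ exponentially fast. We have
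\begin{equation}\label{eq:rotation}
x_n:=\pi z_n=\sum_{j\ge0}\eps_j(n)A^j\theta\equiv n\theta\pmod{\Z^{m-1}}.
\end{equation}
Note that $1$ and the coordinates of $\theta$ form a basis of $\Q(\beta)$ over $\Q$.
The {\em Rauzy fractal} is the compact set
\[
\cR=\cR_m=\overline{\{x_n\,:\,n\ge0\}}\subset\R^{m-1}.
\]

In~\cite{Thuswaldner} this set is defined by projecting along $u$ the vectors that
count the letters in the prefixes of the fixed point of the substitution
$\sigma:i\mapsto1(i+1)$ $(i<m)$, $m\mapsto1$. These vectors are exactly the $z_n$
({\it cf.}~\cite{DT}). Indeed, a nonempty prefix $p$ arises from a shorter prefix $p'$
either as $\sigma(p')$, or as $\sigma(p')1$ with the letter after $p$ exceeding the
letter after $p'$ by one, and the second case cannot occur $m$ times in a row. So the
two definitions differ by a linear isomorphism, which does not affect $\dimB\partial\cR$.

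Every digit string $\eps_0(n)\eps_1(n)\ldots$ splits uniquely into the {\em blocks}
$0,10,\ldots,1^{m-1}0$. Let $\cW_t$ be the set of words made of $t$ blocks. With
$w=w_0\ldots w_{k-1}\in\cW_t$, a word of length $|w|=k$, we associate an interval and a
subtile {\em of level $t$},
\[
I_w=\sum_{j<k}w_j\beta^{-j-1}+\beta^{-k}[0,1),\qquad
\cR_w=\sum_{j<k}w_jA^j\theta+A^k\cR .
\]

\begin{lemma}\label{lem:blocks}
The following assertions hold.
\begin{enumerate}
\item\label{it:1} The intervals of level $t$ partition $[0,1)$, and each of them is
the union of $m$ intervals of level $t+1$.
\item\label{it:2} We have $V_\beta(n)\in[0,1)$, and $V_\beta(n)\in I_w$ implies
$x_n\in\cR_w$.
\item\label{it:3} We have $\cR_w\subset\bigcup_{w'\in\cW_t}\cR_{ww'}$ for each $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals of level $1$ are adjacent, start at $0$, and have lengths
$\beta^{-1},\ldots,\beta^{-m}$. The affine maps that define $I_w$ and $\cR_w$ send
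$I_{w'}$ to $I_{ww'}$ and $\cR_{w'}$ to $\cR_{ww'}$. This gives~(\ref{it:1}). Given $n$
and $t$, let $w\in\cW_t$ be the word with which the digit string of $n$ begins. Then
$x_n\in\cR_w$ by~\eqref{eq:rotation}. Moreover, $V_\beta(n)$ is the left endpoint of
some $I_{ww'}$, so it lies in $I_w$ and in no other interval of level~$t$. This
proves~(\ref{it:2}). Taking the closure we also get
$\cR\subset\bigcup_{w\in\cW_t}\cR_w$, which implies~(\ref{it:3}).
\end{proof}

All we need to know about the geometry of $\cR$ is contained in
Proposition~\ref{prop:rauzy} below. This result is known; in~\cite{Thuswaldner} it is
taken from~\cite{IR,ST}. We include a direct proof, which follows the way in which
Akiyama~\cite{Akiyama99,Akiyama02} derives tiling properties from the finiteness
property of Frougny and Solomyak~\cite{FS}. The next lemma is a uniform version of that
property. Set $\rho=\max_{x\in\cR}|x|$.

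\begin{lemma}\label{lem:finite}
There is an integer $K\ge0$ such that $B^Kz\in Z$ for all $z\in\Z^m$ with positive
coordinates and $|\pi z|\le\rho+1$.
\end{lemma}

\begin{proof}
Since $e_i=b_{-1}+\cdots+b_{-(m-i+1)}$, we can write $z=b_{j_1}+\cdots+b_{j_t}$ with
$j_1,\ldots,j_t\in\Z$. Take $t$ minimal. A number $x>0$ is a sum of $t$ powers of
$\beta$ in only finitely many ways (the largest term lies in $[x/t,x]$; now use
induction). Applying this to $x=v\cdot z$ we see that we can also take
$j_1+\cdots+j_t$ minimal. By~\eqref{eq:rules} there are then no $m$ consecutive indices
and no two equal ones. So $z=\sum_{j\in\Z}a_jb_j$ with an admissible string $(a_j)$.

Let $z^-=\sum_{j<0}a_jb_j$. As $z-z^-\in Z$, we have $|\pi z^-|\le2\rho+1$, and clearly
$0\le v\cdot z^-\le1/(\beta-1)$. This leaves finitely many possibilities for the
integer vector $z^-$. Each of them has only one admissible representation, as we see
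by applying a high power of $B$, then $\ell$, and using the uniqueness
of~\eqref{eq:expansion}. Hence there is $K$, independent of $z$, with $a_j=0$ for $j<-K$.
\end{proof}

\begin{proposition}\label{prop:rauzy}
We have $\lambda(\cR)\le1$ and $\dimB\partial\cR<m-1$.
\end{proposition}

\begin{proof}
Let $E=\cR\cap(\cR+(\Z^{m-1}\setminus\{0\}))$. Distinct points of $\cR\setminus E$ are
incongruent modulo $\Z^{m-1}$, so $\lambda(\cR\setminus E)\le1$. By~\eqref{eq:rotation}
and Kronecker's theorem the closed set $\cR+\Z^{m-1}$ is all of $\R^{m-1}$, so
$\partial\cR\subset E$. It therefore suffices to show that $\dimB E<m-1$.

We claim that $E\cap\cR_w=\emptyset$ if $w$ ends with $K+1$ zeros. Let $k=|w|$, let
$\nu$ be the integer with digit string $w00\ldots$, and let $y=x_\nu+A^ky'$ with
$y'\in\cR$ be a point of $\cR_w$. Suppose that $y-p\in\cR$ with $p\in\Z^{m-1}$. We have
to show that $p=0$. Write $p=\pi h$ with $h\in\Z^m$ and $\ell(h)=0$. Since
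$x_{n+F_j}\to x_n$ for $j\to\infty$, we have $x_n\to y-p$ along some sequence of
integers $n$ tending to infinity. Along this sequence the integer vector
\[
z=B^{-k}(z_n+h-z_\nu)
\]
satisfies $\pi z\to y'$ and $v\cdot z\to+\infty$. Thus $z$ moves to infinity at bounded
distance from the ray $\R_{>0}u$, and eventually Lemma~\ref{lem:finite} gives
$B^Kz\in Z$. In the sum $z_n+h=z_\nu+B^{k-K}(B^Kz)$ the first term involves only
$b_j$ with $j\le k-K-2$ and the second one only $b_j$ with $j\ge k-K$. Hence
$z_n+h\in Z$. As $\ell(z_n+h)=n$, this forces $h=0$, and the claim follows.

By the claim and Lemma~\ref{lem:blocks}~(\ref{it:3}), for each $t$ the set $E$ is covered
by those $\cR_w$ for which $w$ is a concatenation of $t$ words from
$\cW_{K+1}\setminus\{0^{K+1}\}$. Put $\delta=\|A^{-1}\|^{-m(K+1)t}$, where
$\|A^{-1}\|>1$ is the operator norm. For these $w$ we have $|w|\le m(K+1)t$, so
$[\cR_w]_\delta$ lies in a translate of $A^{|w|}[\cR]_1$. Using
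Lemma~\ref{lem:blocks}~(\ref{it:1}) we get
\[
\lambda([E]_\delta)\ll\sum_w\beta^{-|w|}=(1-\beta^{-K-1})^t .
\]
The right hand side is a fixed positive power of $\delta$, and $\delta$ runs through a
geometric progression. Thus $\dimB E<m-1$.
\end{proof}

\section{$\beta$-adic van der Corput sequences and subsets of the Rauzy fractal}

For an interval $I\subset[0,1)$ let
\[
X_m(I)=\{x_n\,:\,V_\beta(n)\in I\}.
\]
By~\eqref{eq:rotation}, $V_\beta(n)\in I$ implies $n\theta\in X_m(I)+\Z^{m-1}$. We show
that the measure of a small neighborhood of $X_m(I)$ cannot be much larger than the
length of $I$.

\begin{proposition}\label{prop:window}
Let $0<c<m-1-\dimB\partial\cR_m$. Then, uniformly for all intervals $I\subset[0,1)$ and
all $\delta\in(0,1]$,
\[
\lambda([X_m(I)]_\delta)\le\lambda(I)+O(\delta^c).
\]
\end{proposition}

\begin{proof}
Fix $c'$ with $c<c'<m-1-\dimB\partial\cR$. We can cover $\partial\cR$ by
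$O(\delta^{c'-(m-1)})$ balls of radius $\delta$. The powers $A^k$, $k\ge0$, are bounded,
so the same number of balls of radius $O(\delta)$ covers $\partial\cR_w$. Since
$[\cR_w]_\delta\subset\cR_w\cup[\partial\cR_w]_\delta$ and $\lambda(\cR)\le1$, we obtain,
uniformly in $w$,
\begin{equation}\label{eq:tile}
\lambda([\cR_w]_\delta)\le\lambda(I_w)+O(\delta^{c'}).
\end{equation}

Let $t\ge0$ be the least integer with $\beta^{-t}\le\delta^c$. The intervals of level
$t$ that meet $I$ form an interval $I'\supset I$ with
$\lambda(I')\le\lambda(I)+2\delta^c$. Partition $I'$ into the maximal intervals $I_w$
that it contains; they have level at most $t$. There are at most $2mt+1$ of them,
because on each level at most two intervals meet $I'$ without being contained in it.
By Lemma~\ref{lem:blocks}~(\ref{it:2}) the corresponding subtiles $\cR_w$ cover $X_m(I)$.
Summing~\eqref{eq:tile} over them gives the result, as $(2mt+1)\delta^{c'}\ll\delta^c$.
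\end{proof}

\section{A counting estimate for torus rotations}

For a real number or vector $x$ let $\|x\|$ be its Euclidean distance from the nearest
integer point. Let $\gamma=(\gamma_1,\ldots,\gamma_M)$ be a vector of real algebraic
numbers such that $1,\gamma_1,\ldots,\gamma_M$ are linearly independent over $\Q$.
Schmidt's theorem~\cite[Theorem~1]{Schmidt} states that for each $\eps>0$
\begin{equation}\label{eq:schmidt}
\|q\gamma_1\|\cdots\|q\gamma_M\|\gg q^{-1-\eps}\qquad(q=1,2,\ldots).
\end{equation}
We compare a piece of the orbit $(n\gamma)$ with the lattice generated by a best
approximation of $\gamma$. This is an established device in the study of Kronecker
sequences; see Larcher~\cite{Larcher}, who estimates their discrepancy with respect to
convex sets, and also~\cite{Chevallier} and~\cite[Section~3.3]{DGLPS}.

\begin{proposition}\label{prop:count}
Let $\gamma$ be as above and $0<\eta<1/M$. For each sufficiently large $N$ there is
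$q\in\{1,\ldots,N\}$ such that, with $\delta=N^{-\eta}$,
\[
\#\{a\le n<a+q\,:\,n\gamma\in X+\Z^M\}\le q\,\lambda([X]_\delta)
\]
for all $a\in\Z$ and all $X\subset\R^M$.
\end{proposition}

\begin{proof}
Choose $q\in\{1,\ldots,N\}$ for which $r=\|q\gamma\|$ is minimal, and let $p\in\Z^M$
satisfy $|q\gamma-p|=r$. By Dirichlet's theorem $0<r\ll N^{-1/M}$, so we may assume
that $r\le1$. For $0<|n|\le q/2$ we have
\[
\|np/q\|\ge\|n\gamma\|-|n|r/q\ge r/2 .
\]
Hence the points $np/q$, $0\le n<q$, are distinct modulo $\Z^M$, and the lattice
$\Lambda=\Z^M+\Z\,p/q$ has determinant $1/q$ and no nonzero vector shorter than $r/2$.

Let $P$ be the set of points that are at least as close to $0$ as to any other point of
$\Lambda$. This Voronoi cell is convex, has measure $1/q$, and contains the ball of
radius $r/4$ around $0$. If $0\ne y\in P$, then $P$ contains the cone with apex $y$ over
the section of this ball by $y^\bot$. Thus $|y|r^{M-1}\ll1/q$. On the other hand,
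\eqref{eq:schmidt} gives $1/q\ll r^MN^\eps$. It follows that
$|y|\ll rN^\eps\ll N^{\eps-1/M}$. Taking $\eps<1/M-\eta$ we get, for large $N$,
\[
r+|y|\le\delta\qquad(y\in P).
\]

After translating $X$ we may assume that $a=0$. If $0\le n<q$ and $n\gamma+h\in X$ with
$h\in\Z^M$, then the cell $np/q+h+P$ lies in $[X]_\delta$, because
$|np/q-n\gamma|\le r$. Cells that belong to different $n$ have disjoint interiors, and
each has measure $1/q$.
\end{proof}

\section{The main result}

We now combine the three propositions to obtain Thuswaldner's theorem.

\begin{theorem}\label{thm:main}
Let $m_1,\ldots,m_s\ge2$ be pairwise distinct integers and
$\boldsymbol{\beta}=(\varphi_{m_1},\ldots,\varphi_{m_s})$. Suppose that $1$ and the
numbers $\varphi_{m_i}^j$ $(1\le i\le s,\ 1\le j<m_i)$ are linearly independent over
$\Q$. Then $d_i=\dimB\partial\cR_{m_i}$ is less than $m_i-1$ for each $i$, and for
each $\eps>0$
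\[
D_N((H_{\boldsymbol{\beta}}(n))_{n\ge0})\ll
N^{\frac{\max\{d_i-(m_i-1)\,:\,1\le i\le s\}}{(m_1-1)+\cdots+(m_s-1)}+\eps}.
\]
\end{theorem}

\begin{proof}
The inequality $d_i<m_i-1$ is part of Proposition~\ref{prop:rauzy}. Put
$M=\sum_i(m_i-1)$, choose $0<c<\min_i(m_i-1-d_i)$ and $0<\eta<1/M$, and let
$\kappa=c\eta$. Then $\kappa<1$, and it suffices to bound the discrepancy by
$O(N^{-\kappa})$.

Let $\gamma\in\R^M$ be the concatenation of the vectors $\theta$ that belong to
$m_1,\ldots,m_s$. Together with $1$ its coordinates span the $\Q$-vector space
$\Q(\varphi_{m_1})+\cdots+\Q(\varphi_{m_s})$, which has dimension $M+1$ by assumption.
So Proposition~\ref{prop:count} applies to $\gamma$.

For a product $J=J_1\times\cdots\times J_s$ of arbitrary intervals $J_i\subset[0,1)$ set
\[
\Delta_J(N)=\#\{0\le n<N\,:\,H_{\boldsymbol{\beta}}(n)\in J\}-N\lambda(J)
\]
and $X=X_{m_1}(J_1)\times\cdots\times X_{m_s}(J_s)$. If $H_{\boldsymbol{\beta}}(n)\in J$,
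then $n\gamma\in X+\Z^M$. For $\delta=N^{-\eta}$ Proposition~\ref{prop:window} yields
\begin{equation}\label{eq:product}
\lambda([X]_\delta)\le\prod_{i=1}^s\lambda([X_{m_i}(J_i)]_\delta)
\le\lambda(J)+CN^{-\kappa},
\end{equation}
with $C$ independent of $J$ and $N$. By Proposition~\ref{prop:count} with $a=N-q$, for
each large $N$ there is therefore $q\in\{1,\ldots,N\}$ such that, for all $J$,
\[
\Delta_J(N)-\Delta_J(N-q)\le CqN^{-\kappa}\le C\sum_{N-q<n\le N}n^{-\kappa}.
\]
After enlarging $C$ this holds, with $q=1$, for the remaining $N\ge1$ as well. Induction
on $N$ gives
\begin{equation}\label{eq:upper}
\Delta_J(N)\le C\sum_{n=1}^Nn^{-\kappa}\le\frac{C}{1-\kappa}N^{1-\kappa}.
\end{equation}

Finally, let $J=[0,\omega_1)\times\cdots\times[0,\omega_s)$. Its complement in $[0,1)^s$
is the disjoint union of $s$ boxes $J^{(1)},\ldots,J^{(s)}$, according to the first
coordinate that violates its bound. Hence $-\Delta_J(N)=\sum_i\Delta_{J^{(i)}}(N)$.
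Applying~\eqref{eq:upper} to $J$ and to each $J^{(i)}$ we conclude that
$|\Delta_J(N)|\ll N^{1-\kappa}$ uniformly in $J$.
\end{proof}

\section{Final remarks on the exponent}

We used the same radius $\delta$ for all $s$ factors. If each factor gets its own
radius, the proof shows that under the assumptions of Theorem~\ref{thm:main}
\begin{equation}\label{eq:sharper}
D_N((H_{\boldsymbol{\beta}}(n))_{n\ge0})\ll N^{-\kappa}
\qquad\hbox{whenever}\qquad
0<\kappa<\Big(\sum_{i=1}^s\frac{m_i-1}{m_i-1-d_i}\Big)^{-1}.
\end{equation}
To see this, choose $0<c_i<m_i-1-d_i$ such that $\tau=\kappa\sum_i(m_i-1)/c_i<1$, and put
$\delta_i=N^{-\kappa/c_i}$. Let $T$ be the map that dilates the $i$-th factor of
$\R^M=\prod_i\R^{m_i-1}$ by $1/\delta_i$, so that $\det T=N^\tau$. Run the proof of
Proposition~\ref{prop:count} with the Euclidean norm $|Tx|$ in place of $|x|$.
Minkowski's convex body theorem (in place of Dirichlet's theorem), the cone in $P$,
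and~\eqref{eq:schmidt} give, respectively,
\[
r^M\ll N^{\tau-1},\qquad |Ty|\,r^{M-1}\ll N^\tau/q\quad(y\in P),\qquad
N^\tau/q\ll r^MN^\eps .
\]
With $\eps<(1-\tau)/M$ we get $r+|Ty|\le1$ for large $N$. So the cells lie in
$\prod_i[X_{m_i}(J_i)]_{\delta_i}$, a set of measure at most $\lambda(J)+O(N^{-\kappa})$
by Proposition~\ref{prop:window}. This takes the place of~\eqref{eq:product}, and the
rest of the proof is unchanged.

The bound~\eqref{eq:sharper} is sharper than Theorem~\ref{thm:main} unless all the
numbers $m_i-1-d_i$ are equal. For $\boldsymbol{\beta}=(\varphi_2,\varphi_3)$ we have
$d_1=0$ and $d_2=1.09336\ldots$ (see~\cite{IK} and the example
in~\cite[Section~5]{Thuswaldner}). Here Theorem~\ref{thm:main} gives $O(N^{-0.3022})$
and~\eqref{eq:sharper} gives $O(N^{-0.3119})$. We do not know the true order of the
discrepancy even in this case.

\begin{thebibliography}{99}

\bibitem{Akiyama99}
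S.~Akiyama.
Self affine tiling and Pisot numeration system.
In {\em Number theory and its applications (Kyoto, 1997)}, pages 7--17. Kluwer, 1999.

\bibitem{Akiyama02}
S.~Akiyama.
On the boundary of self affine tilings generated by Pisot numbers.
{\em J. Math. Soc. Japan}, 54:283--308, 2002.

\bibitem{BG}
G.~Barat and P.~J. Grabner.
Distribution properties of $G$-additive functions.
{\em J. Number Theory}, 60:103--123, 1996.

\bibitem{Brauer}
A.~Brauer.
On algebraic equations with all but one root in the interior of the unit circle.
{\em Math. Nachr.}, 4:250--257, 1951.

\bibitem{Chevallier}
N.~Chevallier.
Best simultaneous Diophantine approximations and multidimensional continued fraction
expansions.
{\em Mosc. J. Comb. Number Theory}, 3:3--56, 2013.

\bibitem{DGLPS}
J.~Dick, T.~Goda, G.~Larcher, F.~Pillichshammer, and K.~Suzuki.
On the quasi-uniformity properties of quasi-Monte Carlo point sets and sequences --
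Part~I: Lattices and Kronecker sequences.
arXiv:2502.06202, 2025.

\bibitem{Drmota}
M.~Drmota.
The discrepancy of generalized van-der-Corput--Halton sequences.
{\em Indag. Math.}, 26:748--759, 2015.

\bibitem{DT}
J.-M. Dumont and A.~Thomas.
Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions.
{\em Theoret. Comput. Sci.}, 65:153--169, 1989.

\bibitem{Falconer}
K.~Falconer.
{\em Fractal geometry}. Wiley, 1990.

\bibitem{FS}
C.~Frougny and B.~Solomyak.
Finite beta-expansions.
{\em Ergodic Theory Dynam. Systems}, 12:713--723, 1992.

\bibitem{Halton}
J.~H. Halton.
On the efficiency of certain quasi-random sequences of points in evaluating
multi-dimensional integrals.
{\em Numer. Math.}, 2:84--90, 1960.

\bibitem{HIT}
M.~Hofer, M.~R. Iac\`o, and R.~Tichy.
Ergodic properties of $\beta$-adic Halton sequences.
{\em Ergodic Theory Dynam. Systems}, 35:895--909, 2015.

\bibitem{IK}
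S.~Ito and M.~Kimura.
On Rauzy fractal.
{\em Japan J. Indust. Appl. Math.}, 8:461--486, 1991.

\bibitem{IR}
S.~Ito and H.~Rao.
Atomic surfaces, tilings and coincidence. I. Irreducible case.
{\em Israel J. Math.}, 153:129--155, 2006.

\bibitem{Larcher}
G.~Larcher.
On the distribution of $s$-dimensional Kronecker-sequences.
{\em Acta Arith.}, 51:335--347, 1988.

\bibitem{Ninomiya}
S.~Ninomiya.
Constructing a new class of low-discrepancy sequences by using the $\beta$-adic
transformation.
{\em Math. Comput. Simulation}, 47:403--418, 1998.

\bibitem{PT}
A.~Peth\H{o} and R.~F. Tichy.
On digit expansions with respect to linear recurrences.
{\em J. Number Theory}, 33:243--256, 1989.

\bibitem{Rauzy}
G.~Rauzy.
Nombres alg\'ebriques et substitutions.
{\em Bull. Soc. Math. France}, 110:147--178, 1982.

\bibitem{Schmidt}
W.~M. Schmidt.
Simultaneous approximation to algebraic numbers by rationals.
{\em Acta Math.}, 125:189--201, 1970.

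\bibitem{ST}
A.~Siegel and J.~M. Thuswaldner.
Topological properties of Rauzy fractals.
{\em M\'em. Soc. Math. Fr. (N.S.)}, 118, 2009.

\bibitem{Thuswaldner}
J.~M. Thuswaldner.
Discrepancy bounds for $\boldsymbol{\beta}$-adic Halton sequences.
arXiv:1610.05107, 2016.

\end{thebibliography}

\end{document}
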